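\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbf S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\oA}{\mathscr A}
\newcommand{\oL}{\mathscr L}
\newcommand{\Ms}{M_{\mathbf s}}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\newcommand{\wrt}{\,\mathrm d}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Sharp calculus for Ornstein-Uhlenbeck operators]{Short proofs of the sharp holomorphic functional calculus for nonsymmetric Ornstein-Uhlenbeck operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carbonaro and Dragi\v{c}evi\'c proved that for an analytic Ornstein-Uhlenbeck semigroup, possibly nonsymmetric and infinite dimensional, the angle of the $H^\infty$-calculus on $L^r(\gamma_\infty)$ equals the sectoriality angle, with dimension-free bounds. We derive this theorem, without Bellman functions, from a weighted $L^2$ inequality for the resolvent, proved by integrating by parts and completing a square. The argument also uses the maximal ergodic theorem and the classical calculus in sectors wider than a half-plane. An independent second proof avoids these two results: it keeps the original heat flow and replaces the Nazarov-Treil function by a smooth one whose convexity is checked in a few lines.
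\end{abstract}

\maketitle

\section{Introduction}

Write $\bS_\theta=\{z\neq0:|\arg z|<\theta\}$ for $0<\theta<\pi$, and let $\|m\|_\theta$ be the supremum norm of $m\in H^\infty(\bS_\theta)$. The \emph{sectoriality angle} $\omega(\oA)$ of a closed, densely defined operator on a reflexive Banach space is the infimum of those $\theta$ for which $z(z-\oA)^{-1}$ exists and is uniformly bounded outside $\overline\bS_\theta$. Let $\theta>\omega(\oA)$. If $m$ belongs to the class $H^\infty_0(\bS_\theta)$ of functions with power decay at $0$ and $\infty$, then Cauchy's integral defines $m(\oA)$. For a general $m\in H^\infty(\bS_\theta)$ one obtains a closed operator $m(\oA)$ on the closure of the range of $\oA$; see \cite{CDMY,HNVW}. The infimum of those $\theta$ for which an estimate $\|m(\oA)\|\leq K\|m\|_\theta$ holds is called $\omega_{H^\infty}(\oA)$. By definition, $\omega(\oA)\leq\omega_{H^\infty}(\oA)$.

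When $-\oA$ generates a positive contraction semigroup on $L^r$, $1<r<\infty$, transference gives $\omega_{H^\infty}(\oA)\leq\pi/2$ \cite{CW,Duong}. The exact angle is much harder to find. For the classical Ornstein-Uhlenbeck operator it is $\arcsin|1-2/r|$, by a theorem of J.~Garc\'ia-Cuerva, G.~Mauceri, S.~Meda, P.~Sj\"ogren and J.~L.~Torrea \cite{GMMST}. A.~Carbonaro and O.~Dragi\v{c}evi\'c showed in \cite{CD17} that this value is an upper bound for all symmetric contraction semigroups, and in \cite{CD} they determined the angle for all analytic Ornstein-Uhlenbeck semigroups. Most of the work in \cite{CD} goes into a convexity estimate for the Bellman function of F.~Nazarov and S.~Treil \cite{NT}, which is defined piecewise and has to be mollified.

We know of no other proof of the full result of \cite{CD}. S.~Harris \cite{Harris} gave a short proof for the classical operator on $\R^n$, combining pointwise bounds for the Mehler kernel with a theorem of N.~Kalton and L.~Weis \cite{KW}; his constants depend on $n$. Recently J.~van Neerven \cite{vN} obtained a dimension-free UMD-valued calculus of some angle below $\pi/2$ for the classical operator, and D.~He \cite{He} found the optimal angle on $L^p(\ell^q)$ for symmetric contraction semigroups by means of an obstacle decomposition. These three papers concern symmetric semigroups.

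\subsection*{Main result}
We reprove the theorem of \cite{CD} in its full generality (Theorem~\ref{t:main}). If $-\oL_r$ generates an analytic Ornstein-Uhlenbeck semigroup on $L^r(\gamma_\infty)$, $1<r<\infty$, then
\[
\omega_{H^\infty}(\oL_r)=\omega(\oL_r),
\]
and the bound for the calculus in $\bS_\theta$ depends only on $r$, $\theta$ and $\omega(\oL_2)$. As in \cite{CD}, the divergence form of $\oL_2$ and the value of $\omega(\oL_r)$ are taken from \cite{CFMP,MvN}. No result of \cite{CD} is used.

\subsection*{Outline of the proofs}
The new ingredient of the first proof is a weighted inequality, Theorem~\ref{t:weight}. For symmetric $\oL$, $t>0$ and $|\varphi|<\pi/2$ it reads
\[
\int\big|(1+te^{i\varphi}\oL)^{-1}f\big|^2\,w^{\cos\varphi}\wrt\gamma_\infty
\leq\int|f|^2\,\big((1+t\oL)^{-1}w\big)^{\cos\varphi}\wrt\gamma_\infty .
\]
The resolvent on the right has a real parameter, so it is dominated by the ergodic maximal function of $w$, whatever $t$ is. To estimate an $L^r$ norm, $r>2$, one lets $w^{\cos\varphi}$ run through $L^{r/(r-2)}$. The maximal theorem then applies exactly when $\cos\varphi>1-2/r$, and this is the sharp angle. In the nonsymmetric case only the exponent and the real operator acting on $w$ have to be changed.

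The result is an $\ell^2$-valued resolvent estimate, which reduces the angle of the calculus given by transference to the optimal one. This last step is due to Kalton and Weis \cite{KW}, and its use for Ornstein-Uhlenbeck operators to Harris \cite{Harris}; we include its short proof. The passage from weighted to vector-valued inequalities goes back to C.~Fefferman and E.~M.~Stein \cite{FS}, and the use of the maximal ergodic theorem for such estimates to Weis \cite{Weis}. Testing an equation against its solution times a weight is familiar from the method of E.~B.~Davies \cite{Davies}.

The first proof quotes two classical results that are not needed for the main theorem of \cite{CD}, namely Propositions~\ref{p:max} and~\ref{p:transf}. Neither says anything about angles below $\pi/2$. Section~\ref{s:second} gives a second proof that does without them. It follows the heat-flow scheme of \cite{CD17,CD}, and what is new there is the function to which the flow is applied. After Section~\ref{s:OU}, either Sections~\ref{s:weight}--\ref{s:proof} or Section~\ref{s:second} alone form a complete proof.

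\section{Notation}

We write $\rho^*=\pi/2-\rho$ for angles and $r'=r/(r-1)$ for exponents. If $\cH$ is a real Hilbert space, $\cH^\C$ is its complexification, with norm $|\cdot|$ and with inner product linear in the first variable. Operators on $\cH$ are extended $\C$-linearly, and $\Ms=(M+M^*)/2$.

Unless another measure is displayed, integrals and the spaces $L^r$ refer to the probability measure $\gamma_\infty$ introduced below. We put $(f,g)=\int f\bar g$ and $L^r_0=\{f\in L^r:\int f=0\}$.

\section{Ornstein-Uhlenbeck operators}\label{s:OU}

Let $E$ be a real separable Banach space, $Q:E^*\to E$ a bounded, symmetric, nonnegative operator, and $(e^{-tA})_{t>0}$ a strongly continuous semigroup on $E$. Put $Q_tx^*=\int_0^te^{-sA}Q(e^{-sA})^*x^*\wrt s$. We assume that $Q_tx^*$ has a weak limit $Q_\infty x^*$ as $t\to\infty$ for every $x^*\in E^*$, and that $Q_\infty$ is the covariance of a centred Gaussian measure $\gamma_\infty$. Then each $Q_t$ is the covariance of a centred Gaussian measure $\gamma_t$, and
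\[
T(t)f(x)=\int_Ef(e^{-tA}x+y)\wrt\gamma_t(y)
\]
defines a strongly continuous semigroup of positive contractions on $L^r$, $1\leq r<\infty$ \cite{GvN}. Its generator is denoted by $-\oL_r$, or simply by $-\oL$. We also assume that $(T(t))_{t>0}$ is analytic on $L^2$. These are the hypotheses of \cite{CD}. They hold in particular if $E=\R^n$, $Q$ is positive definite and the eigenvalues of $A$ have positive real parts.

For $f=e^{i\sk{\cdot}{x^*}}$ we have $T(t)f=\exp\big(i\sk{e^{-tA}\cdot}{x^*}-\frac12\sk{Q_tx^*}{x^*}\big)$, and the variance $\sk{(Q_\infty-Q_t)x^*}{x^*}$ of $\sk{e^{-tA}\cdot}{x^*}$ tends to $0$. By density, $T(t)f\to\int f$ in $L^r$ for all $f\in L^r$. Hence the closure of the range of $\oL_r$ is $L^r_0$, and $\oL_r$ is one-to-one there.

\subsection*{Divergence form}

\begin{proposition}[{\cite[Section 2]{MvN}}]\label{p:div}
There are a real separable Hilbert space $\cH$, a linear map $j:E^*\to\cH$ and a bounded antisymmetric operator $J$ on $\cH$ with the following properties. The gradient
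\[
D\big[\chi(x_1^*,\dots,x_n^*)\big]=\sum_k\partial_k\chi(x_1^*,\dots,x_n^*)\,jx_k^*,\qquad \chi\in C^1_b(\R^n),\ x^*_k\in E^*,
\]
is closable from $L^2$ to $L^2(\gamma_\infty;\cH^\C)$. If $W$ is the domain of its closure and $B=I+J$, then $\oL_2$ is the operator associated with the form $\int\sk{BDf}{Dg}$ on $W$.
\end{proposition}

In the notation of \cite{CD}, $\cH=\cH_Q$, $j=i_Q^*/\sqrt2$ and $B=2B_Q$. By approximation, $D$ obeys the chain rule: if $f_1,\dots,f_n\in W$ are real and $\chi\in C^1(\R^n)$ has bounded gradient, then $\chi(f_1,\dots,f_n)$ is in $W$ and has gradient $\sum_k\partial_k\chi(f_1,\dots,f_n)Df_k$. For bounded $f_k$ it suffices that $\chi$ be $C^1$ near the closure of the range of $(f_1,\dots,f_n)$.

If $C$ is a bounded operator on the real space $\cH$ and $C_{\mathbf s}$ is a positive multiple of $I$, let $\oL^C$ be the operator associated with the closed sectorial form $\int\sk{CDf}{Dg}$ on $W$. Thus $\oL=\oL^B$ and $\oL^*=\oL^{B^*}$, so taking adjoints only changes the sign of $J$.

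\begin{lemma}\label{l:markov}
The operators $e^{-t\oL^C}$ preserve integrals, and if $f$ takes its values in a closed interval of $\R$, then so does $e^{-t\oL^C}f$.
\end{lemma}

\begin{proof}
Let $f$ be real, so that $h=e^{-t\oL^C}f$ is real. If $\chi\in C^2(\R)$ is convex and $\chi''$ is bounded, then
\[
\frac{\mathrm d}{\mathrm dt}\int\chi(h)=-\int\chi''(h)\sk{CDh}{Dh}\leq0 .
\]
Take first $\chi(x)=\pm x$, and then a $\chi\geq0$ whose zero set is the given interval.
\end{proof}

In particular these operators are positive contractions on every $L^r$, $1\leq r\leq\infty$. It follows that $(1+\oL^C)^{-1}L^\infty$ consists of bounded functions and is a core for $\oL^C$ on $L^r$ when $r<\infty$.

\subsection*{Sector of analyticity}

\begin{proposition}[{\cite[Theorem 2]{CFMP}, \cite[Theorems 3.4 and 3.5]{MvN}}]\label{p:angle}
For $1<r<\infty$,
\[
\omega(\oL_r)=\theta_r^*:=\arctan\frac{\sqrt{(r-2)^2+r^2\|J\|^2}}{2\sqrt{r-1}} .
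\]
\end{proposition}

Thus $\|J\|=\tan\theta_2^*$, and the complementary angle $\theta_r=\pi/2-\theta^*_r$ satisfies
\begin{equation}\label{eq:angle}
1-(1+\|J\|^2)\sin^2\theta_r=(1-2/r)^2 .
\end{equation}
Note that $\theta_r=\theta_{r'}\leq\theta_2$.

\subsection*{Main theorem}

\begin{theorem}[Carbonaro and Dragi\v{c}evi\'c]\label{t:main}
Let $1<r<\infty$. Then $\omega_{H^\infty}(\oL_r)=\omega(\oL_r)=\theta_r^*$. For each $\theta\in(\theta_r^*,\pi)$ there is a constant $K$, depending only on $r$, $\theta$ and $\theta_2^*$, such that
\begin{equation}\label{eq:main}
\|m(\oL_r)f\|_r\leq K\|m\|_\theta\|f\|_r,\qquad m\in H^\infty(\bS_\theta),\ f\in L^r_0 .
\end{equation}
\end{theorem}

By Proposition~\ref{p:angle} only \eqref{eq:main} needs proof, and we may assume that $\theta<\pi/2$.

\section{A weighted inequality for the resolvent}\label{s:weight}

Fix $\varphi$ with $|\varphi|<\theta_2$ and set
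\[
\alpha=\sqrt{\cos^2\varphi-\|J\|^2\sin^2\varphi}\in(0,1],\qquad
M=e^{i\varphi}B,\qquad C=\frac{\alpha I-J}{\cos\varphi}.
\]
The operator $C$ is real, so Lemma~\ref{l:markov} applies to it. By \eqref{eq:angle},
\begin{equation}\label{eq:alpha}
|\varphi|<\theta_r\quad\Longleftrightarrow\quad\alpha>|1-2/r| .
\end{equation}

\begin{theorem}\label{t:weight}
Let $\mu=\Re\lambda>0$ and $f\in L^2$, and let $w$ be a measurable function with values in a compact subinterval of $(0,\infty)$. Put
\[
u=\lambda(\lambda+e^{i\varphi}\oL)^{-1}f,\qquad h=\mu(\mu+\oL^C)^{-1}w .
\]
Then
\[
\int|u|^2w^\alpha\leq\frac{|\lambda|^2}{\mu^2}\int|f|^2h^\alpha .
\]
\end{theorem}

The values of $\alpha$ and $C$ are chosen to make the following quadratic form nonnegative.

\begin{lemma}\label{l:square}
For all $\xi\in\cH^\C$ and $\eta\in\cH$,
\[
\cF(\xi,\eta):=2\Re\sk{M\xi}{\xi+\alpha\eta}-\alpha\sk{C\eta}{2\Re\xi-(1-\alpha)\eta}\geq0 .
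\]
\end{lemma}

\begin{proof}
Write $c=\cos\varphi$ and $s=\sin\varphi$. The self-adjoint operator $\Ms=cI+isJ$ is bounded below by $c-|s|\|J\|>0$. From $1-ce^{-i\varphi}=ise^{-i\varphi}$ we get
\[
c(M^*-C)=e^{-i\varphi}\Ms-\alpha I .
\]
Put $\zeta=\alpha(M^*-C)\eta$. Since $\sk{C\eta}{\eta}=\alpha|\eta|^2/c$, completing the square in $\xi$ gives
\begin{align*}
\cF(\xi,\eta)&=2\sk{\Ms\xi}{\xi}+2\Re\sk{\xi}{\zeta}+\frac{\alpha^2(1-\alpha)}{c}|\eta|^2\\
&\geq-\frac12\sk{\Ms^{-1}\zeta}{\zeta}+\frac{\alpha^2(1-\alpha)}{c}|\eta|^2 .
\end{align*}
Now $\Ms^{-1}=(cI-isJ)(c^2I+s^2J^2)^{-1}$ and $c^2I+s^2J^2\geq\alpha^2I$. As $\eta$ is real, the real antisymmetric operators $J$ and $J(c^2I+s^2J^2)^{-1}$ have quadratic form zero at $\eta$. Hence $\sk{\Ms\eta}{\eta}=c|\eta|^2$ and $\alpha^2\sk{\Ms^{-1}\eta}{\eta}\leq c|\eta|^2$. Therefore
\[
\sk{\Ms^{-1}\zeta}{\zeta}=\frac{\alpha^2}{c^2}\sk{(\Ms-2\alpha cI+\alpha^2\Ms^{-1})\eta}{\eta}
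\leq\frac{2\alpha^2(1-\alpha)}{c}|\eta|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weight}]
By Lemma~\ref{l:markov}, $h$ takes its values in the same interval as $w$. Both sides of the inequality are thus continuous in $f\in L^2$. Since bounded functions contain a core for $\oL_2$, we may assume that $u$ is bounded. Then $uh^\alpha$ and $|u|^2h^{\alpha-1}$ belong to $W$. Write $u=|u|\sigma$ with $|\sigma|=1$, and put
\[
\xi=\bar\sigma Du,\qquad\eta=|u|\,Dh/h .
\]
The vector $\eta$ is real, and the chain rule gives
\[
D(uh^\alpha)=\sigma h^\alpha(\xi+\alpha\eta),\qquad
D(|u|^2h^{\alpha-1})=|u|h^{\alpha-1}\big(2\Re\xi-(1-\alpha)\eta\big).
\]
Test the equations $e^{i\varphi}\oL u=\lambda(f-u)$ and $\oL^Ch=\mu(w-h)$ against these two functions, respectively. This yields
\[
2\Re\int\lambda(f-u)\bar uh^\alpha-\alpha\mu\int(w-h)|u|^2h^{\alpha-1}=\int h^\alpha\cF(\xi,\eta)\geq0 .
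\]
Use $2|\lambda fu|\leq\mu|u|^2+|\lambda|^2|f|^2/\mu$ and divide by $\mu$ to obtain
\[
\int|u|^2\big((1-\alpha)h^\alpha+\alpha wh^{\alpha-1}\big)\leq\frac{|\lambda|^2}{\mu^2}\int|f|^2h^\alpha .
\]
By concavity of $x\mapsto x^\alpha$, the bracket on the left is at least $w^\alpha$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We need two classical results.

\begin{proposition}[Maximal ergodic theorem {\cite[Theorem VIII.7.7]{DS}}]\label{p:max}
Let $(P(t))_{t>0}$ be a strongly continuous semigroup on $L^1$ which is contractive on $L^1$ and on $L^\infty$, and let $w^*=\sup_{t>0}\big|t^{-1}\int_0^tP(\tau)w\wrt\tau\big|$. Then $\|w^*\|_s\leq a_s\|w\|_s$ for $1<s\leq\infty$, where $a_s$ depends only on $s$.
\end{proposition}

\begin{proposition}[Transference \cite{CW,Duong}; see {\cite[Section 10.7]{HNVW}}]\label{p:transf}
Let $-\oA$ generate a strongly continuous semigroup of positive contractions on $L^r$, $1<r<\infty$. Then $\|m(\oA)\|\leq b_r\|m\|_{3\pi/4}$ for all $m\in H_0^\infty(\bS_{3\pi/4})$, where $b_r$ depends only on $r$.
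\end{proposition}

The first of them turns Theorem~\ref{t:weight} into a vector-valued estimate.

\begin{proposition}\label{p:ell2}
Let $1<r<\infty$ and $\theta_r^*<\nu<\pi/2$. There is $K_0=K_0(r,\nu,\theta_2^*)$ such that, for all $z\in\partial\bS_\nu\setminus\{0\}$ and all finite families of numbers $t_k>0$ and functions $f_k\in L^r$,
\[
\Big\|\Big(\sum_k|z(z-t_k\oL)^{-1}f_k|^2\Big)^{1/2}\Big\|_r\leq K_0\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_r .
\]
\end{proposition}

\begin{proof}
Suppose first that $r\geq2$. Let $\varphi$ have the sign of $\arg z$ and let $|\varphi|$ be the midpoint of $(\nu^*,\theta_r)$. With $\lambda_k=-e^{i\varphi}z/t_k$ we have
\[
u_k:=z(z-t_k\oL)^{-1}f_k=\lambda_k(\lambda_k+e^{i\varphi}\oL)^{-1}f_k,\qquad
\frac{\Re\lambda_k}{|\lambda_k|}=-\cos(|\varphi|+\nu)=:\delta>0 .
\]
Let $w$ be as in Theorem~\ref{t:weight}, and form $w^*$ with $P(t)=e^{-t\oL^C}$. For every $\mu>0$,
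\[
\mu(\mu+\oL^C)^{-1}w=\int_0^\infty\mu^2te^{-\mu t}\Big(\frac1t\int_0^tP(\tau)w\wrt\tau\Big)\wrt t\leq w^* .
\]
By \eqref{eq:alpha}, the exponent $s=\alpha\cdot(r/2)'$ lies in $(1,\infty]$. Theorem~\ref{t:weight}, H\"older's inequality and Proposition~\ref{p:max} give
\[
\int\sum_k|u_k|^2w^\alpha\leq\delta^{-2}\int\sum_k|f_k|^2(w^*)^\alpha
\leq\delta^{-2}a_s^\alpha\,\Big\|\sum_k|f_k|^2\Big\|_{r/2}\|w^\alpha\|_{(r/2)'} .
\]
The admissible functions $w^\alpha$ are norming for the nonnegative functions in $L^{r/2}$, so the claim holds with $K_0=a_s^{\alpha/2}/\delta$.

The same argument applies to $\oL^*$, with $-J$ in place of $J$. Since $\theta_r^*=\theta_{r'}^*$, the case $r<2$ follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\psi(z)=z(1+z)^{-2}$. The sum $\sum_{k\in\mathbb Z}|\psi(2^kz)|$ is bounded on $\bS_{3\pi/4}$. By Proposition~\ref{p:transf}, all finite sums $\sum_k\pm\psi(2^kt\oL_r)$, $t>0$, and hence their adjoints, have norm bounded in terms of $r$. Averaging over the signs with Khintchine's inequality, we find $K_1=K_1(r)$ such that
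\begin{equation}\label{eq:sq}
\begin{aligned}
\Big\|\Big(\sum_k|\psi(2^kt\oL)f|^2\Big)^{1/2}\Big\|_r&\leq K_1\|f\|_r,\\
\Big\|\Big(\sum_k|\psi(2^kt\oL)^*g|^2\Big)^{1/2}\Big\|_{r'}&\leq K_1\|g\|_{r'} .
\end{aligned}
\end{equation}

Let $\nu=(\theta_r^*+\theta)/2$ and $m\in H^\infty(\bS_\theta)$. As $\int_0^\infty\psi(t)^3\wrt t/t=1/30$, the functions
\[
m_n(z)=30\,m(z)\int_{2^{-n}}^{2^n}\psi(tz)^3\,\frac{\mathrm dt}t
\]
of $H_0^\infty(\bS_\theta)$ converge boundedly and pointwise to $m$. By the convergence lemma \cite[Lemma 2.1]{CDMY}, a uniform bound for $\|m_n(\oL_r)\|$ is also a bound for $m(\oL_r)$ on $L_0^r$. Cauchy's formula for the function $m\,\psi(t\,\cdot)$ gives
\[
m_n(\oL)=\frac{30}{2\pi i}\int_{2^{-n}}^{2^n}\int_{\partial\bS_\nu}m(z/t)\psi(z)\;\psi(t\oL)(z-t\oL)^{-1}\psi(t\oL)\wrt z\,\frac{\mathrm dt}t .
\]
Split the outer integral dyadically and write $t_k=2^kt$ with $1\leq t\leq2$. Then $|(m_n(\oL)f,g)|$ is at most
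\[
\frac{15}{\pi}\|m\|_\theta\int_1^2\!\int_{\partial\bS_\nu}|\psi(z)|\sum_{k=-n}^{n-1}\big|\big(z(z-t_k\oL)^{-1}\psi(t_k\oL)f,\ \psi(t_k\oL)^*g\big)\big|\,\frac{|\mathrm dz|}{|z|}\frac{\mathrm dt}t .
\]
By the inequalities of Cauchy-Schwarz and H\"older, Proposition~\ref{p:ell2} and \eqref{eq:sq}, the sum does not exceed $K_0K_1^2\|f\|_r\|g\|_{r'}$. Moreover $|\psi(z)|\leq|z|/(1+|z|^2)$ on $\partial\bS_\nu$, so $\int_{\partial\bS_\nu}|\psi(z)|\,|\mathrm dz|/|z|\leq\pi$. This proves \eqref{eq:main} with $K=15K_0K_1^2$.
\end{proof}

\section{A second proof of Theorem~\ref{t:main}}\label{s:second}

We again use a weighted square $|u|^2h^\alpha$, but now the weight is built from the two solutions being paired. The errors that this produces are absorbed by the weight itself.

Fix $p\geq2$, $q=p'$ and $|\varphi|<\theta_p$, and put $M=e^{i\varphi}B$ and $\beta=1-2/p$. In this section $K$ denotes varying constants that depend only on $p$, $\varphi$ and $\theta_2^*$. The first lemma is the calculation behind Proposition~\ref{p:angle}, from \cite{CFMP,MvN}.

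\begin{lemma}\label{l:ell}
Let $\kappa=(q-1)\sin(\theta_p-|\varphi|)$. For $q\leq s\leq p$ and $\xi\in\cH^\C$,
\[
\Re\sk{M\xi}{\xi+(s-2)\Re\xi}\geq\kappa|\xi|^2 .
\]
The same holds for $M^*$.
\end{lemma}

\begin{proof}
For $\xi=x+iy$ with $x,y\in\cH$,
\[
\sk{B\xi}{\xi+(s-2)\Re\xi}=(s-1)|x|^2+|y|^2+i\sk{((s-2)I+sJ)y}{x}.
\]
Since $\|(s-2)I+sJ\|\leq2\sqrt{s-1}\tan\theta_s^*$, the argument of this number is at most $\theta_s^*\leq\theta_p^*$ in absolute value. Its modulus is at least $(q-1)|\xi|^2$. Now multiply by $e^{i\varphi}$. For $M^*$, change the signs of $J$ and $\varphi$.
\end{proof}

\subsection*{A smooth Bellman function}
Given $\xi,\eta\in\cH^\C$, regard $X=(\xi,\eta)$ and $Y=(M\xi,M^*\eta)$ as elements of $\cH^4$. For a smooth real function $\Phi(u,v)$ on $\C^2=\R^4$ write
\[
\Phi_X=\sum_j\partial_j\Phi\,X_j\in\cH,\qquad
\Phi_{XY}=\sum_{j,k}\partial_j\partial_k\Phi\,\sk{X_j}{Y_k}\in\R .
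\]

\begin{proposition}\label{p:convex}
Let $G=(1+|u|^2)^{p/2}+(1+|v|^2)^{q/2}$. There is $N=N(p,\varphi,\theta_2^*)>0$ such that
\[
\Phi=NG+|u|^2G^\beta
\]
satisfies $\Phi_{XY}\geq2\kappa|\xi||\eta|$ on all of $\C^2$.
\end{proposition}

\begin{proof}
Put $\cD=(1+|u|^2)^{p/2-1}|\xi|^2+(1+|v|^2)^{q/2-1}|\eta|^2$. Writing $u=|u|\sigma$ with $|\sigma|=1$, and $\xi_0=\bar\sigma\xi$, we see that the first summand of $G$ contributes
\[
p(1+|u|^2)^{p/2-1}\Re\sk{M\xi_0}{\xi_0+(s-2)\Re\xi_0},\qquad s=2+\frac{(p-2)|u|^2}{1+|u|^2},
\]
to $G_{XY}$. The second summand is analogous, with $q$, $v$, $\eta$ and $M^*$. Lemma~\ref{l:ell} and a direct estimate of the first derivatives give
\[
G_{XY}\geq\kappa\cD,\qquad|G_X|+|G_Y|\leq K\sqrt{G\cD}.
\]
For $\Psi=|u|^2G^\beta$ the product rule yields
\begin{align*}
\Psi_{XY}={}&2G^\beta\Re\sk{M\xi}{\xi}+2\beta G^{\beta-1}\big(\sk{\Re(\bar u\xi)}{G_Y}+\sk{\Re(\bar uM\xi)}{G_X}\big)\\
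&+\beta|u|^2G^{\beta-1}\big(G_{XY}-(1-\beta)G^{-1}\sk{G_X}{G_Y}\big).
\end{align*}
Since $|u|^2\leq G^{1-\beta}$, Lemma~\ref{l:ell} with $s=2$ shows that
\[
\Psi_{XY}\geq2\kappa G^\beta|\xi|^2-KG^{\beta/2}|\xi|\sqrt\cD-K\cD\geq\kappa G^\beta|\xi|^2-K\cD .
\]
Hence $\Phi_{XY}\geq\kappa(G^\beta|\xi|^2+\cD)$ for large $N$. Finally, $q\beta=2-q$ implies $\cD\geq G^{-\beta}|\eta|^2$, and $G^\beta|\xi|^2+G^{-\beta}|\eta|^2\geq2|\xi||\eta|$.
\end{proof}

\subsection*{Heat flow}
Let $\nabla_u\Phi=\partial_1\Phi+i\partial_2\Phi$ and $\nabla_v\Phi=\partial_3\Phi+i\partial_4\Phi$. For $u\in(1+\oL)^{-1}L^\infty$ and $v\in(1+\oL^*)^{-1}L^\infty$, the chain rule and Proposition~\ref{p:convex}, with $X=(Du,Dv)$, give
\begin{multline*}
\Re\big(e^{i\varphi}\oL u,\nabla_u\Phi(u,v)\big)+\Re\big(e^{-i\varphi}\oL^*v,\nabla_v\Phi(u,v)\big)\\
=\int\Phi_{XY}\geq2\kappa\int|Du||Dv|\geq\frac{2\kappa}{1+\|J\|}\,|(\oL u,v)| .
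\end{multline*}
We have $0\leq\Phi\leq KG$, $|\nabla_u\Phi|\leq KG^{1/q}$ and $|\nabla_v\Phi|\leq KG^{1/p}$. By dominated convergence, $(u,v)\mapsto\int\Phi(u,v)$ is therefore of class $C^1$ on $L^p\times L^q$. As we worked on cores, the inequality between the two outer members extends to all $u$ in the domain of $\oL_p$ and all $v$ in the domain of $(\oL_p)^*$.

Let $\|f\|_p=\|g\|_q=1$. By Proposition~\ref{p:angle} we may take $u=T(te^{i\varphi})f$ and $v=T(te^{i\varphi})^*g$ for $t>0$. The left-hand side then equals $-\frac{\mathrm d}{\mathrm dt}\int\Phi(u,v)$, while $(\oL u,v)=(\oL T(2te^{i\varphi})f,g)$. Since $\Phi\geq0$ and $\int\Phi(f,g)\leq K$, integration in $t$ and homogeneity give
\begin{equation}\label{eq:bilinear}
\int_0^\infty\big|(\oL T(te^{i\varphi})f,g)\big|\wrt t\leq K\|f\|_r\|g\|_{r'}
\end{equation}
for $r=p$. Replacing $J$ by $-J$ and $\varphi$ by $-\varphi$, and taking adjoints, we get \eqref{eq:bilinear} for $r=q$ as well.

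We conclude as in \cite{CD}, with the criterion of M.~Cowling, I.~Doust, A.~McIntosh and A.~Yagi \cite[Theorem 4.6 and Example 4.8]{CDMY}: if $0<\varphi<\pi/2-\omega(\oL_r)$ and \eqref{eq:bilinear} holds for $\varphi$ and $-\varphi$, then \eqref{eq:main} holds for every $\theta>\varphi^*$, with a constant depending only on $K$, $\varphi$ and $\theta$. Given $\theta\in(\theta_r^*,\pi/2)$, take $\varphi=(\theta^*+\theta_r)/2$.\qed

\end{document}
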